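\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}

\title[Hardy and Sobolev inequalities for half-ball gradients]{Nonlocal half-ball gradients with general kernels: Hardy and Sobolev inequalities and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Tian proved an $L^2$ Poincar\'e inequality for the nonlocal half-ball gradient on bounded domains. We strengthen it to Hardy and Sobolev inequalities on $\R^d$, $d\ge2$, that include the endpoint $p=1$. The kernel $w$ is any nonnegative radial function for which $h(r)=\int\min(1,|z|/r)w(z)\,dz$ is finite and positive. The Hardy inequality holds with the optimal weight $h(|x|)$ for all $1\le p<d$, with a constant independent of the kernel. For $1<p<d$ the function may be replaced by its symmetric rearrangement, which gives the optimal rearrangement-invariant Sobolev inequality. For $p=1$ this replacement fails in general. It is valid for every weight below $h$ that decreases at a power rate, and the power rate cannot be relaxed. In particular, for $1\le p<q<\infty$, the $L^p$--$L^q$ Sobolev inequality holds if and only if $h(r)\ge cr^{d/q-d/p}$ for some $c>0$.
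\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Nonlocal gradients replace derivatives by weighted averages of differences, and so allow continuum models to be posed for rough or discontinuous fields. They belong to the nonlocal vector calculus of \cite{DGLZ}. Two families of kernels are common. Fractional kernels are singular, homogeneous and of infinite range. The kernels of peridynamics \cite{Silling} have a finite horizon and are often integrable.

A gradient that averages over a full ball may give an unstable energy unless its kernel is singular enough \cite{DT}. Lee and Du \cite{LD} showed on periodic cells that this restriction disappears if one averages over a half-ball. For a unit vector $\nu$ and a radial kernel $w\ge0$, the half-ball gradient is
\[
\G^\nu_wu(x)=\int_{\{z\cdot\nu\ge0\}}\frac{z}{|z|}\,\bigl(u(x+z)-u(x)\bigr)\,w(z)\,dz .
\]
The starting point of this work is the theorem of Han and Tian \cite{HT} that $\|u\|_2\le\Pi\|\G^\nu_wu\|_2$ for functions vanishing outside a bounded domain with continuous boundary. Their kernel is positive near the origin and has either a finite first moment or an exact power tail, and the constant $\Pi$ is implicit. Han, Mengesha and Tian \cite{HMT} later proved compactness theorems, and Poincar\'e inequalities that are uniform along certain sequences of kernels. Both papers work in $L^2$.

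More is known for full-ball gradients. For regular singular kernels and $p>1$, Poincar\'e inequalities and Orlicz embeddings are proved in \cite{BMS}, and the function spaces are related to generalized Bessel potential spaces in \cite{HKM}. At $p=1$, Sobolev, Hardy and Lorentz inequalities for the Riesz fractional gradient are found in \cite{SSV,ShS,Spector}. Stolyarov \cite{St} proved endpoint Lorentz estimates for every closed, translation and dilation invariant space of vector fields that contains no Dirac masses; see \cite{St2} for anisotropic dilations. These endpoint results rely on homogeneity, which a general kernel lacks.

The main contribution of this work is to replace the Poincar\'e inequality of \cite{HT} by optimal Hardy and Sobolev inequalities in dimensions $d\ge2$, down to $p=1$. We assume no smoothness, monotonicity or scaling of the kernel, and no bound on the support of $u$. Let
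\[
h(r)=\int_{\R^d}\min\Bigl(1,\frac{|z|}{r}\Bigr)w(z)\,dz,
\]
and let $u^\sharp$ be the symmetric decreasing rearrangement of $|u|$. We prove
\begin{align}
\|h(|x|)\,u\|_p&\le C(d,p)\,\|\G^\nu_wu\|_p, && 1\le p<d,\label{eq:IH}\\
\|h(|x|)\,u^\sharp\|_p&\le C(d,p)\,\|\G^\nu_wu\|_p, && 1<p<d.\label{eq:IS}
\end{align}
Up to constants, $h$ is the largest possible decreasing weight in \eqref{eq:IH}, and the left side of \eqref{eq:IS} is the largest possible rearrangement-invariant norm. A sharp rearrangement estimate covers $d\le p<\infty$ as well.

One would expect \eqref{eq:IS} to hold at $p=1$ too. We show that it does not, already for $w=|z|^{-d}$ on the unit ball. What holds for every kernel is
\begin{equation}\label{eq:IE}
\int_{\R^d}\omega(|x|)\,u^\sharp\,dx\le C(d,s)\,\Bigl(\sup_{r>0}\frac{\omega(r)}{h(r)}\Bigr)\|\G^\nu_wu\|_1
\end{equation}
whenever $r^s\omega(r)$ is nonincreasing for some $s\in(0,1]$. The supremum is the right size of the constant, and $s$ cannot be replaced by a variable exponent that tends to zero at small scales. In particular, \eqref{eq:IS} does hold at $p=1$ for fractional, truncated fractional and tempered kernels.

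The two $L^1$ inequalities are the core of the paper. Estimates at a single scale give only weak-type bounds when $p=1$, and the nonlocal gradient has no coarea formula with which to improve them. We sum over scales by using the nonlocal analogue of $\operatorname{curl}\nabla=0$. For \eqref{eq:IH} we adapt the subtraction argument of Bousquet and Van Schaftingen \cite{BVS} to the scales on which $h$ doubles. For \eqref{eq:IE} we follow the strategy of \cite{ASW,St}, in which the heat flow monotonicity of Bennett, Carbery and Tao \cite{BCT} is improved for fields that stay away from Dirac masses. Our version of this improvement is quantitative and is needed only along a possibly sparse set of scales. This is what removes the need for dilation invariance.

{\it Outline of the paper}. Section \ref{sec:op} introduces the operator, a high-frequency estimate and a vector identity. Section \ref{sec:p} treats the Sobolev inequality for $p>1$. The Hardy inequality is proved in Section \ref{sec:hardy}. Section \ref{sec:end} contains the Sobolev inequality for $p=1$ and the counterexamples. Applications are given in Section \ref{sec:app}, and Section \ref{sec:con} lists what remains open.

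\section{The nonlocal half-ball gradient}\label{sec:op}
Throughout, $d\ge2$, the unit vector $\nu$ is fixed, $B_r$ is the ball of radius $r$ about the origin, and $\chi_E$ is the characteristic function of $E$. The positive constants $c$ and $C$ depend only on $d$, unless further dependence is stated or shown by subscripts. We write $f^*$ for the nonincreasing rearrangement of $|f|$, and set $f^{**}(t)=t^{-1}\int_0^tf^*$ and $f^\sharp(x)=f^*(|B_{|x|}|)$. See \cite{BS} for the standard properties of rearrangements.

\subsection{Definitions and basic properties}
A \emph{kernel} is a measurable radial function $w\ge0$ such that
\[
0<\int_{\R^d}\min(1,|z|)\,w(z)\,dz<\infty .
\]
Unless stated otherwise, $w$ is an arbitrary kernel. Define
\[
a(r)=\int_{|z|>r}w\,dz,\qquad b(r)=\frac1r\int_{|z|\le r}|z|\,w\,dz,\qquad h(r)=a(r)+b(r).
\]
Since $rh(r)=\int_0^ra$, the function $h$ is positive and $C^1$, with $-rh'=b$ and $h(\infty)=0$. We use the following facts constantly:
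\begin{equation}\label{eq:h}
h(r)\text{ is nonincreasing},\qquad rh(r)\text{ is nondecreasing}.
\end{equation}
With $\beta(z)=\chi_{\{z\cdot\nu\ge0\}}\,w(z)\,z/|z|$, we abbreviate
\[
\G u(x)=\G^\nu_wu(x)=\int_{\R^d}\beta(z)\bigl(u(x+z)-u(x)\bigr)\,dz .
\]
We write $\G_w$, $b_w$, $h_w$ when several kernels occur. Minkowski's inequality gives
\begin{equation}\label{eq:up}
\|\G u\|_p\le h(r)\bigl(2\|u\|_p+r\|\nabla u\|_p\bigr),\qquad r>0,\quad 1\le p\le\infty .
\end{equation}
Fix a radial $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$. Then
\begin{equation}\label{eq:bump}
\|\G[\phi(\cdot/r)]\|_p\le Cr^{d/p}h(r).
\end{equation}
Evenness and rotation invariance give, for radial $\zeta\ge0$ with $|z|\zeta w\in L^1$,
\begin{equation}\label{eq:mom}
\int\zeta(z)\,\beta(z)\otimes z\,dz=\Bigl(\frac1{2d}\int|z|\,\zeta\,w\,dz\Bigr)I .
\end{equation}
Replacing $w$ by $r^dw(r\,\cdot)$ and $u$ by $u(r\,\cdot)$ replaces $\G u$ by $(\G u)(r\,\cdot)$ and $h$ by $h(r\,\cdot)$. We refer to this as scaling.

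As in \cite{HT}, the distributional gradient $\fG u$ of $u\in L^p(\R^d)$ is defined by $\langle\fG u,\psi\rangle=-\int u\,\G^{-\nu}_w\psi\,dx$ for $\psi\in C_c^\infty(\R^d)$. It equals $\G u$ when $u\in W^{1,p}$. For measurable $\Om\subset\R^d$ let
\[
\cS^p(\Om)=\{u\in L^p(\R^d):\ u=0\text{ a.e. outside }\Om,\ \fG u\in L^p(\R^d;\R^d)\},
\]
and let $\cS^p=\cS^p(\R^d)$. The space studied in \cite{HT} is $\cS^2(\Om)$. The mollifications of $u\in\cS^p$ belong to $W^{\infty,p}=\bigcap_kW^{k,p}(\R^d)$, and their nonlocal gradients are the mollifications of $\fG u$. By Fatou's lemma, it therefore suffices to prove the norm inequalities on $\cS^p$ below for $u\in W^{\infty,p}$.

\subsection{A high-frequency estimate}
In this subsection $1\le p\le\infty$, and $\|f\|$ denotes either $\|f\|_p$ or $f^{**}(t)$ for a fixed $t>0$. Both norms are translation invariant and satisfy Minkowski's integral inequality.

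Fix a radial Schwartz function $\eta$ with $\hat\eta=1$ on $B_1$ and $\hat\eta=0$ outside $B_2$. Let $\eta_r=r^{-d}\eta(\cdot/r)$ and $S_rf=\eta_r*f$. Then $S_\rho S_r=S_\rho$ for $\rho\ge2r$, and
\begin{equation}\label{eq:bern}
\|f-S_rf\|\le Cr\|\nabla f\|,\qquad\|\nabla^2S_rf\|\le Cr^{-2}\|f\| .
\end{equation}
Let $A_rf(x)$ be the mean of $f$ over $x+B_r$.

The first lemma says that two successive jumps contain a smooth component. Its proof is in the appendix.

\begin{lem}\label{lem:two}
There is $c_0=c_0(d)\in(0,1)$ with the following property. Suppose $a(\rho)>0$. Let $\mu$ be the probability measure proportional to $\nu\cdot\beta(z)\chi_{\{|z|>\rho\}}dz$, and let $\gamma$ be the uniform probability measure on $[-c_0\rho,c_0\rho]^d$. Then
\[
\mu*\mu=c_0\,\gamma*\sigma+(1-c_0)\,\sigma'
\]
for some probability measures $\sigma$ and $\sigma'$.
\end{lem}

For the $L^2$ norm, the next lemma corresponds to a symbol estimate in \cite{HMT}. Our proof uses a decomposition familiar from the coupling of L\'evy processes; see \cite{SW}.

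\begin{lem}\label{lem:a}
If $v\in W^{\infty,p}$, $S_rv=0$ and $0<\theta\le1$, then $a(\theta r)\|v\|\le C_\theta\|\G v\|$.
\end{lem}
\begin{proof}
Put $\rho=\theta r$ and assume $a(\rho)>0$. Removing the part of $w$ in $B_\ep$, $\ep<\rho$, changes $\G v$ by at most $\|\nabla v\|\int_{B_\ep}|z|w$ in norm. So we may assume $w\in L^1$.

Write $T_mv(x)=\int v(x+z)\,dm(z)$. Since $\nu\cdot\beta\ge0$,
\[
L:=\nu\cdot\G=\bigl(T_m-m(\R^d)I\bigr)+c_1a(\rho)(T_\mu-I),
\]
where $m$ is a finite positive measure and $c_1=c_1(d)>0$. The two summands commute, and each generates a semigroup of contractions. Also $\|v-e^{tL}v\|\le t\|Lv\|$. Taking $t=\Lambda/(c_1a(\rho))$ with $\Lambda>0$, we get
\begin{equation}\label{eq:semi}
\|v\|\le\frac{\Lambda}{c_1a(\rho)}\|\G v\|+\|e^{\Lambda(T_\mu-I)}v\| .
\end{equation}

The density $\gamma^{*k}$ is a tensor product of $d$ copies of an even unimodal density $g_k$. For $k\ge2$ it follows that
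\[
\|\nabla\gamma^{*k}\|_1\le2d\,g_k(0)=\frac{C}{\rho}\int_\R\Bigl(\frac{\sin\xi}{\xi}\Bigr)^kd\xi .
\]
Since $T_\gamma^kv=(\gamma^{*k}-S_r\gamma^{*k})*v$, \eqref{eq:bern} gives $\|T_\gamma^kv\|\le\ep_k\|v\|$. Here the numbers $\ep_k\le1$ depend only on $d$, $\theta$, $k$, and tend to zero.

Expanding the exponential and using Lemma \ref{lem:two}, we bound the last term of \eqref{eq:semi} by $\mathbb E[\ep_K]\,\|v\|$. Here $N$ is a Poisson variable of mean $\Lambda$ and, given $N$, the variable $K$ is binomial with parameters $\lfloor N/2\rfloor$ and $c_0$. As $\Lambda\to\infty$, $K\to\infty$ in probability. Choose $\Lambda=\Lambda(d,\theta)$ so that $\mathbb E[\ep_K]\le1/2$.
\end{proof}

\begin{prop}\label{prop:hf}
If $v\in W^{\infty,p}$ and $S_rv=0$, then
\begin{equation}\label{eq:hf}
h(r)\|v\|\le C\|\G v\| .
\end{equation}
Consequently, for $u\in\cS^p$ and $r>0$,
\begin{equation}\label{eq:hf2}
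\|u-S_ru\|+\|u-A_ru\|\le\frac{C}{h(r)}\|\fG u\| .
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step I.} Assume in addition that $S_{r/8}v=v$, and put $\rho=\theta r$. Taylor's formula and \eqref{eq:mom} give
\[
\Bigl\|\G v-\frac{\rho\,b(\rho)}{2d}\nabla v\Bigr\|\le\rho^2b(\rho)\|\nabla^2v\|+2a(\rho)\|v\| .
\]
By \eqref{eq:bern}, $(c\theta-C\theta^2)\,b(\rho)\|v\|\le\|\G v\|+2a(\rho)\|v\|$. Fix a small $\theta=\theta(d)$ and apply Lemma \ref{lem:a}. Since $h(r)\le a(\rho)+b(\rho)$, this proves \eqref{eq:hf} for such $v$.

\textbf{Step II.} In general let $r_j=2^{-j}r$ and $v_j=v-S_{r_j}v$, so that $v_0=v$. Step I at radius $2r_j$ gives $\|v_j-v_{j+1}\|\le C\|\G v\|/h(r_j)$. Let $J$ be the first $j\ge0$ with $a(r_{j+1})\ge h(r_j)/2$, or $J=\infty$ if there is none. Since $h(r_j)\le a(r_{j+1})+b(r_{j+1})/2$, we have
\[
h(r_{j+1})\ge2h(r_j)-a(r_{j+1})\ge\tfrac32h(r_j)\qquad\text{for }j<J.
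\]
Hence $\sum_{j<J}\|v_j-v_{j+1}\|\le C\|\G v\|/h(r)$. If $J=\infty$, then $\|v_j\|\to0$ by \eqref{eq:bern}. If $J<\infty$, Lemma \ref{lem:a} at radius $2r_J$ with $\theta=1/4$ gives $\|v_J\|\le C\|\G v\|/h(r_J)$. In both cases \eqref{eq:hf} follows.

\textbf{Step III.} Let $u\in W^{\infty,p}$. The bound for $u-S_ru$ is \eqref{eq:hf} at radius $2r$. It implies that $f_k=(S_{2^kr}-S_{2^{k+1}r})u$ satisfies $\|f_k\|\le C2^k\|\G u\|/h(r)$ for $k\ge0$. Taylor's formula gives $\|f-A_rf\|\le r^2\|\nabla^2f\|$. By \eqref{eq:bern},
\[
\|(I-A_r)f_k\|\le C4^{-k}\|f_k\|,\qquad\|(I-A_r)S_{2^nr}u\|\le C4^{-n}\|u\| .
\]
Apply $I-A_r$ to $u=(u-S_ru)+\sum_{k<n}f_k+S_{2^nr}u$ and let $n\to\infty$.
\end{proof}

\subsection{A nonlocal vector identity}
Let $\Phi:\R^d\to\R^d$ be smooth and bounded, with bounded derivatives. Let $\G\Phi$ be the matrix with entries $(\G\Phi)_{ki}=\G_k\Phi_i$, and define
\[
M_w\Phi=(\operatorname{tr}\G\Phi)\,I-\G\Phi .
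\]

\begin{lem}\label{lem:id}
We have $(M_w\Phi)*\G u=0$ for all $u\in W^{\infty,1}$. If $\Phi(z)=\zeta(z)z$ with $\zeta\ge0$ radial, then $M_w\Phi(0)=mI$, where $m=\frac{d-1}{2d}\int|z|\,\zeta\,w\,dz$.
\end{lem}
\begin{proof}
By Fubini's theorem, the operators $\G_i$ commute with each other and with convolutions. So the $k$-th component of $(M_w\Phi)*\G u$ is
\[
\sum_i\bigl(\G_i\Phi_i*\G_ku-\G_k\Phi_i*\G_iu\bigr)=\sum_i\Phi_i*(\G_i\G_ku-\G_k\G_iu)=0 .
\]
The value at the origin follows from \eqref{eq:mom}.
\end{proof}

\section{Nonlocal Sobolev inequality for $p>1$}\label{sec:p}
Define $H$ on $(0,\infty)$ by $H(|B_r|)=h(r)$, and let
\[
\mathcal Tf(t)=\int_t^\infty\frac{f(\tau)}{\tau H(\tau)}\,d\tau .
\]

\begin{thm}[Sobolev inequality for $p>1$]\label{thm:p}
Let $1<p<d$. Then
\begin{equation}\label{eq:sob}
\|h(|x|)\,u^\sharp\|_p\le C_p\|\fG u\|_p\qquad\text{for all }u\in\cS^p .
\end{equation}
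Conversely, let $1\le p<\infty$, and suppose that a rearrangement-invariant Banach function norm satisfies $\|u\|_Y\le K\|\G u\|_p$ on $C_c^\infty(\R^d)$. Then $\|g\|_Y\le C_pK\|h(|x|)\,g^\sharp\|_p$ for all measurable $g$.
\end{thm}

We deduce this from a two-sided rearrangement estimate. The upper bound passes through an oscillation inequality, as in \cite{BMR} for the classical gradient.

\begin{prop}\label{prop:re}
Let $1\le p<\infty$.
\begin{enumerate}
\item If $u\in\cS^p(\Om)$, where $|\Om|\le\infty$, then
\begin{equation}\label{eq:re}
u^*(t)\le C\int_t^{4|\Om|}\frac{(\fG u)^{**}(\tau)}{\tau H(\tau)}\,d\tau,\qquad0<t<|\Om| .
\end{equation}
\item Let $0\le f\in L^p(0,\infty)$ vanish outside a compact subset of $(0,t_0]$. There is $u\in C_c^\infty(\R^d)$, supported in a ball of measure $2^dt_0$, with $u^*\ge\mathcal Tf$ and $\|\G u\|_p\le C_p\|f\|_p$.
\end{enumerate}
\end{prop}
\begin{proof}
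(1) Let $F=\fG u$. If $|B_r|=2t$, then $|A_ru|\le u^{**}(2t)$ everywhere. Hence \eqref{eq:hf2} gives
\[
u^{**}(t)-u^{**}(2t)\le C\frac{F^{**}(t)}{H(t)}\le C\int_t^{2t}\frac{F^{**}(\tau)}{\tau H(\tau)}\,d\tau .
\]
We sum this inequality at $t,2t,4t,\dots$. If $|\Om|=\infty$, we use $u^{**}(\infty)=0$. Otherwise we stop at the first $t'=2^nt\ge|\Om|$. There $u^{**}(t')=2(u^{**}(t')-u^{**}(2t'))$ and $2t'<4|\Om|$.

(2) For $\tau=|B_r|$ put $\phi_\tau=\phi(\cdot/r)$, and let
\[
u=\int_0^\infty\phi_\tau\,\frac{f(\tau)}{\tau H(\tau)}\,d\tau,\qquad k(x,\tau)=\frac{|\G\phi_\tau(x)|}{\tau H(\tau)} .
\]
Then $u(x)\ge\mathcal Tf(|B_{|x|}|)$ and $|\G u(x)|\le\int k(x,\tau)f(\tau)\,d\tau$. By \eqref{eq:bump}, $k\le C/\tau$ and $\int k\,dx\le C$. The region $|x|\le4r$ contributes at most $C\int_{|B_{|x|/4}|}^\infty f(\tau)\,d\tau/\tau$. By the one-dimensional Hardy inequality, this has $L^p$ norm at most $C_p\|f\|_p$.

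If $|x|>4r$, the ball $-x+B_{2r}$ lies outside $B_r$ and covers a fraction at most $C(r/|x|)^{d-1}$ of any sphere about the origin. As $w$ is radial, $k(x,\tau)\le C\tau^{-1}(r/|x|)^{d-1}$. So on this region $\int k\,d\tau\le C$ as well, and Schur's test completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By \eqref{eq:h}, $H(t)\le\sigma^{1/d}H(\sigma t)$ for $\sigma\ge1$. Thus \eqref{eq:re} gives
\[
H(t)u^*(t)\le C\int_1^\infty\sigma^{1/d-1}(\fG u)^{**}(\sigma t)\,d\sigma .
\]
Take $L^p$ norms in $t$. Since $\|F^{**}\|_p\le C_p\|F\|_p$ for $p>1$, and $\int_1^\infty\sigma^{1/d-1/p-1}d\sigma<\infty$ for $p<d$, we obtain \eqref{eq:sob}.

For the converse, let $f(\tau)=H(\tau)g^*(\tau/2)$. Then $\|f\|_p\le2\|Hg^*\|_p$ and $\mathcal Tf\ge(\log2)g^*$. Apply Proposition \ref{prop:re}(2) to $f\chi_{[1/n,n]}$ and let $n\to\infty$, using the Fatou property of $Y$.
\end{proof}

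\begin{rem}
For every $1<p<\infty$, \eqref{eq:re} says that $u^*\le\mathcal Tf$ for some $f$ with $\|f\|_p\le C_p\|\fG u\|_p$. By Proposition \ref{prop:re}(2), this description is sharp also when $p\ge d$.
\end{rem}

\section{Nonlocal Hardy inequality for general kernels}\label{sec:hardy}
The main result of this section includes $p=1$ and needs no assumption on the kernel.

\begin{thm}[Hardy inequality]\label{thm:hardy}
Let $1\le p<d$. Then
\begin{equation}\label{eq:hardy}
\|h(|x|)\,u\|_p\le C_p\|\fG u\|_p\qquad\text{for all }u\in\cS^p .
\end{equation}
If $\omega\ge0$ is nonincreasing and $\|\omega(|x|)\,u\|_p\le K\|\G u\|_p$ on $C_c^\infty(\R^d)$, then $\omega\le CKh$.
\end{thm}

\begin{rem}
The range of $p$ cannot be enlarged. If $w$ has compact support, then $\|\G u\|_p\le C_w\|\nabla u\|_p$. For $p\ge d$ there are test functions equal to $1$ on $B_1$ with $\|\nabla u\|_p$ arbitrarily small.
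\end{rem}

The proof for $p=1$ uses the weights
\[
W_r(x)=\frac{h(r+|x|)}{h(r)} .
\]
By \eqref{eq:h},
\begin{equation}\label{eq:W1}
\frac12\min\Bigl(1,\frac{h(|x|)}{h(r)}\Bigr)\le W_r(x)\le\min\Bigl(1,\frac{h(|x|)}{h(r)}\Bigr).
\end{equation}
So $W_r$ and $W_{r'}$ are comparable whenever $h(r)$ and $h(r')$ are, even if $r$ and $r'$ are far apart. Also by \eqref{eq:h}, $|h(\rho')-h(\rho)|\le h(\rho)|\rho'-\rho|/\rho'$ for all $\rho,\rho'>0$. Using this in both orders, we find
\begin{align}
|W_r(x+z)-W_r(x)|&\le W_r(x)\,|z|/r,\label{eq:W2}\\
|W_r(x+z)-W_r(x)|&\le\min\bigl(1,|z|/(r+|x|)\bigr).\label{eq:W3}
\end{align}

We first localize Proposition \ref{prop:hf}.

\begin{lem}\label{lem:W}
If $v\in W^{\infty,1}$ and $S_rv=0$, then $h(r)\|W_rv\|_1\le C\|W_r\G v\|_1$.
\end{lem}
\begin{proof}
Let $\theta\in(0,1)$ and choose $R$ with $h(R)=\theta h(r)$. Then $R\ge r/\theta$. Put $W=W_R$. We have $Wv\in W^{1,1}$ and
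\begin{equation}\label{eq:prod}
\G(Wv)(x)=W(x)\,\G v(x)+\int\beta(z)\bigl(W(x+z)-W(x)\bigr)v(x+z)\,dz .
\end{equation}
By \eqref{eq:W3} at the point $y=x+z$, the last term has $L^1$ norm at most
\[
\int h(R+|y|)\,|v(y)|\,dy=\theta h(r)\|Wv\|_1 .
\]
Since $S_rv=0$, we have $S_r(Wv)(x)=\int\eta_r(x-y)(W(y)-W(x))v(y)\,dy$. So \eqref{eq:W2} gives $\|S_r(Wv)\|_1\le C\theta\|Wv\|_1$. Now \eqref{eq:hf2}, applied to $Wv$, yields
\[
h(r)\|Wv\|_1\le C\|W\G v\|_1+C\theta h(r)\|Wv\|_1 .
\]
Fix $\theta=\theta(d)$ so that the last term can be absorbed. By \eqref{eq:W1} we may then replace $W$ by $W_r$.
\end{proof}

The next lemma is where the vector structure of $\G$ enters. It shows that the part of $\G u$ very close to the origin contributes little at scale $r$.

\begin{lem}\label{lem:can}
If $u\in W^{\infty,1}$ and $F=\G u$, then
\[
\|W_r\,S_rF\|_1\le C\int\min\bigl(|y|/r,\,W_r(y)\bigr)\,|F(y)|\,dy .
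\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:id} to $\Phi(z)=z/\sqrt{r^2+|z|^2}$. Then $m\ge ch(r)$, and
\begin{align*}
|\Phi(x+z)-\Phi(x)|&\le C\min\bigl(1,|z|/(r+|x|)\bigr),\\
|\nabla\Phi(x+z)-\nabla\Phi(x)|&\le Cr^{-1}\min(1,|z|/r).
\end{align*}
Hence $\Psi=m^{-1}M_w\Phi$ satisfies $\Psi(0)=I$, $|\Psi|\le CW_r$ and $|\nabla\Psi|\le C/r$. Since $(\Psi*F)(0)=0$,
\[
S_rF(x)=\int k(x,y)F(y)\,dy,\qquad k(x,y)=\eta_r(x-y)\,I-\eta_r(x)\,\Psi(-y).
\]
We bound $\int W_r(x)|k(x,y)|\,dx$ in two ways. Since $W_r\le1$, it is at most
\[
C\|\eta_r(\cdot-y)-\eta_r\|_1+C|I-\Psi(-y)|\le C|y|/r .
\]
On the other hand, $W_r(x)\le W_r(y)(1+|x-y|/r)$ by \eqref{eq:W2}. Estimating the two terms of $k$ separately then gives the bound $CW_r(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
The last assertion follows from \eqref{eq:bump}. For $p>1$, \eqref{eq:hardy} follows from Theorem \ref{thm:p} and the Hardy--Littlewood rearrangement inequality.

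Let $p=1$, $u\in W^{\infty,1}$ and $F=\G u$. We may replace $w$ by $w+\ep|z|^{-d-1/2}$ and let $\ep\to0$ at the end. So assume that $h$ is a decreasing bijection of $(0,\infty)$. Define $r_n$ by $h(r_n)=2^n$ for $n\in\mathbb Z$. By \eqref{eq:h}, $r_{n+1}\le r_n/2$. Put $v_n=(S_{r_{n+1}}-S_{r_n})u$. Then $u=\sum_nv_n$ pointwise.

With $\rho=r_{n+1}/2$ we have $S_\rho v_n=v_n$ and $S_{2r_n}v_n=0$. By \eqref{eq:h},
\[
h(|x|)\le h(\rho+|y|)\Bigl(1+\frac{\rho+|x-y|}{|x|}\Bigr).
\]
Since $1/|x|\in L^1+L^\infty$ for $d\ge2$, this gives $\int h(|x|)|\eta_\rho(x-y)|\,dx\le Ch(\rho+|y|)$. Therefore
\[
\int h(|x|)\,|v_n|\,dx\le Ch(\rho)\|W_\rho v_n\|_1 .
\]
The values of $h$ at $\rho$, $r_{n+1}$, $r_n$ and $2r_n$ all lie in $[2^{n-1},2^{n+2}]$, so the four corresponding weights are comparable. Lemma \ref{lem:W} at radius $2r_n$ now gives
\[
\int h(|x|)\,|v_n|\,dx\le C\|W_{r_n}S_{r_n}F\|_1+C\|W_{r_{n+1}}S_{r_{n+1}}F\|_1 .
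\]
Summing over $n$ and using Lemma \ref{lem:can}, we obtain
\[
\int h(|x|)\,|u|\,dx\le C\int\sum_{n\in\mathbb Z}\min\Bigl(\frac{|y|}{r_n},\frac{h(|y|)}{2^n}\Bigr)|F(y)|\,dy .
\]
Use the first entry of the minimum when $r_n\ge|y|$. Use the second when $r_n<|y|$, in which case $2^n\ge h(|y|)$. Each of the two sums is at most $2$, and the proof is complete.
\end{proof}

\section{Nonlocal Sobolev inequality for $p=1$}\label{sec:end}
In the main theorem of this section the kernel is again arbitrary. The only hypothesis concerns the weight on the left side. The parameter $\delta$ is included so that the theorem is also useful for integrable kernels, for which $h$ is bounded.

\begin{thm}[Sobolev inequality for $p=1$]\label{thm:end}
Let $0<s\le1$ and $\delta\ge0$. Let $\omega:(0,\infty)\to[0,\infty)$ be constant on $(0,\delta]$, and let $r^s\omega(r)$ be nonincreasing for $r\ge\delta$. Then
\begin{equation}\label{eq:end}
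\int_{\R^d}\omega(|x|)\,u^\sharp\,dx\le C_s\Bigl(\sup_{r>0}\frac{\omega(r)}{h(r)}\Bigr)\|\fG u\|_1\qquad\text{for all }u\in\cS^1 .
\end{equation}
The best constant in front of $\|\fG u\|_1$ is at least $c\sup(\omega/h)$.
\end{thm}

For the proof we fix $\alpha$, $q\in(1,2)$ and $\kappa$ by
\[
\alpha=\frac s2,\qquad q'=\frac q{q-1}=\frac{4d}{s},\qquad\kappa=\frac d{2q'}=\frac\alpha4 .
\]
Let $\Gamma_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_tf=\Gamma_t*f$. Note that $t^\kappa\|P_tf\|_q\le C\|f\|_1$.

\subsection{Estimates for the heat flow}
Let $0\le f\in L^1$, $f\ne0$, and put $U_t=P_tf$. Let $\bar y_t(x)$ and $V_t(x)$ be the mean and the variance of the probability measure $\Gamma_t(x-y)f(y)\,dy/U_t(x)$. Thus
\begin{equation}\label{eq:var}
U_t(x)V_t(x)=\min_{\xi\in\R^d}\int|y-\xi|^2\,\Gamma_t(x-y)f(y)\,dy ,
\end{equation}
and the minimum is attained at $\bar y_t(x)$. The monotonicity in the next lemma is a special case of the formula of \cite{BCT}; see also \cite{St}. We include the proof because we need the remainder term.

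\begin{lem}\label{lem:heat}
The function $Q(t)=\bigl(t^\kappa\|U_t\|_q\bigr)^q$ is nondecreasing, and
\[
\int U_1^q\,|x-\bar y_1(x)|^2dx\le2d\,Q(1),\qquad\int U_1^q\,V_1\,dx\le C_s\bigl(Q(2)-Q(1)\bigr).
\]
\end{lem}
\begin{proof}
We omit the subscript $t$. Differentiation gives
\[
\nabla\log U=\frac{\bar y-x}{2t},\qquad\Delta\log U=\frac V{4t^2}-\frac d{2t}.
\]
The function $U$ is bounded and integrable, and $U\,(|x-\bar y|^2+V)=(|\cdot|^2\Gamma_t)*f$ is integrable. So the field $U^q\nabla\log U$ and its divergence are integrable, and the divergence has integral zero. This means
\[
q\int U^q|\nabla\log U|^2=\int U^q\Bigl(\frac d{2t}-\frac V{4t^2}\Bigr),
\]
which gives the first inequality. Next, $\frac{d}{dt}\int U^q=-q(q-1)\int U^q|\nabla\log U|^2$ and $\kappa q=d(q-1)/2$. Hence
\[
Q'(t)=\frac{q-1}{4}\,t^{\kappa q-2}\int U_t^q\,V_t\ge0 .
\]
For $1\le t\le2$ we have $\Gamma_1\le C\Gamma_t$. So $U_1\le CU_t$, and $U_1V_1\le CU_tV_t$ by \eqref{eq:var}. Integrating $Q'$ over $[1,2]$ gives the second inequality.
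\end{proof}

To apply this to a vector field $G$, we compare $P_t|G|$ with $|P_tG|$. The error is controlled by the loss of $L^1$ norm along the flow.

\begin{lem}\label{lem:har}
For $G\in L^1(\R^d;\R^d)$ and $t>0$,
\[
t^\kappa\bigl\|P_t|G|\bigr\|_q\le t^\kappa\|P_tG\|_q+C\bigl(\|G\|_1-\|P_{2t}G\|_1\bigr).
\]
\end{lem}
\begin{proof}
Let $g_t=P_t|G|-|P_tG|=\min_{|e|\le1}P_t(|G|-e\cdot G)$. If $|x-x'|\le\sqrt t$, then $\Gamma_t(x-y)\le C\Gamma_{2t}(x'-y)$ for all $y$. Since $|G|-e\cdot G\ge0$, it follows that $0\le g_t(x)\le Cg_{2t}(x')$. Therefore $\|g_t\|_1\le C\|g_{2t}\|_1$ and $\|g_t\|_\infty\le Ct^{-d/2}\|g_{2t}\|_1$. Interpolation gives $t^\kappa\|g_t\|_q\le C\|g_{2t}\|_1$. Finally, $\|g_{2t}\|_1=\|G\|_1-\|P_{2t}G\|_1$.
\end{proof}

\subsection{Regular radii and proof of the inequality}
Given $\lambda\ge2$, call a radius $\rho>0$ \emph{regular} if
\[
\sigma^\alpha h(\sigma)\le\rho^\alpha h(\rho)\qquad\text{for all }\sigma\in[\rho,\lambda\rho].
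\]
Differentiating at $\sigma=\rho$, and evaluating at $\sigma=\lambda\rho$, we see that a regular radius satisfies
\begin{equation}\label{eq:reg}
b(\rho)\ge\alpha h(\rho),\qquad a(\lambda\rho)\le\lambda^{-\alpha}h(\rho).
\end{equation}
The function $Q$ would be constant if $f$ were a Dirac mass. At a regular radius, Lemma \ref{lem:id} prevents a nonlocal gradient from behaving in this way.

\begin{lem}\label{lem:strict}
There are $\ell\ge2$, $\lambda\ge2$ and $\vartheta\in(0,1)$, depending only on $d$ and $s$, with the following property. If $\ell\sqrt t$ is regular, $u\in W^{\infty,1}$ and $F=\G u$, then
\[
t^\kappa\|P_tF\|_q\le\vartheta\,(2t)^\kappa\bigl\|P_{2t}|F|\bigr\|_q .
\]
\end{lem}
\begin{proof}
By scaling we take $t=1$. We may assume $F\ne0$. Apply Lemma \ref{lem:heat} to $f=|F|$, normalized so that $Q(2)=1$. Write $U,\bar y,V$ for $U_1,\bar y_1,V_1$. Then $\|U\|_q\le1$. Let $R_0=\sqrt{32d}$ and $Z=\{x:|x-\bar y(x)|<R_0\}$. Since $|P_1F|\le U$ and $q\le2$, the inequalities of Chebyshev and H\"older give
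\begin{equation}\label{eq:Z}
\|P_1F\|_{L^q(\R^d\setminus Z)}\le\frac14,\qquad\|U\sqrt V\|_q\le C_s\bigl(1-Q(1)\bigr)^{1/2}.
\end{equation}

Use Lemma \ref{lem:id} with $\Phi(z)=\phi(z/\ell)\,z/\ell$. By \eqref{eq:reg}, $m\ge b(\ell)/4\ge\alpha h(\ell)/4$. Split $w=w_0+w_1$ with $w_0=w\chi_{B_{\lambda\ell}}$, and put $\Psi_i=m^{-1}M_{w_i}\Phi$. Then
\[
\Psi_0*F=-\Psi_1*F .
\]
The matrix $\Psi_0$ is supported in $B_{(\lambda+2)\ell}$, and $\Psi_0(0)=I$ because $\lambda\ge2$. By \eqref{eq:up}, $|\nabla\Psi_0|\le C/(\alpha\ell)$, whatever the value of $\lambda$. We fix $\ell$ so large that $\Psi_0-I$ has operator norm at most $1/2$ on $B_{R_0}$.

With $\ell$ fixed, $|\Phi|\le C_s\Gamma_1$. So \eqref{eq:reg} gives
\[
\|\Psi_1*F\|_q\le\frac{C\,a(\lambda\ell)}{m}\bigl\||\Phi|*|F|\bigr\|_q\le C_s\lambda^{-\alpha}.
\]
We fix $\lambda$ so large that this is at most $1/4$. Then $\|\Psi_0*F\|_q\le1/4$.

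The matrix $\Theta=\Psi_0/\Gamma_1$ now has Lipschitz constant at most $C_s$. Hence
\begin{align*}
\bigl|\Psi_0*F(x)-\Theta(x-\bar y(x))\,P_1F(x)\bigr|
&\le C_s\int|y-\bar y(x)|\,\Gamma_1(x-y)\,|F(y)|\,dy\\
&\le C_s\,U(x)\sqrt{V(x)} .
\end{align*}
Since $\Gamma_1\le1/2$, we have $|\Theta e|\ge|e|$ on $B_{R_0}$ for every vector $e$. Thus $|P_1F|\le|\Psi_0*F|+C_sU\sqrt V$ on $Z$. Let $\xi=\|P_1F\|_q$, so that $\xi^q\le Q(1)\le1$. Together with \eqref{eq:Z} we obtain
\[
\xi\le\tfrac12+C_s(1-\xi^q)^{1/2}.
\]
This forces $\xi\le\vartheta$ for some $\vartheta=\vartheta(d,s)<1$.
\end{proof}

From now on $\ell$, $\lambda$ and $\vartheta$ are these constants. For $u\in W^{\infty,1}$ and $F=\G u$ let
\[
E(r)=r^{2\kappa}\|P_{r^2}F\|_q .
\]
Since the heat flow contracts $L^q$,
\begin{equation}\label{eq:E}
E(r)\le C\|F\|_1,\qquad E(r)\le(r/\rho)^{\alpha/2}E(\rho)\quad\text{for }\rho\le r .
\end{equation}

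\begin{prop}\label{prop:sum}
If $\rho_1,\dots,\rho_N$ are regular and $\rho_{n+1}\ge2\rho_n$, then
\[
\sum_{n=1}^NE(\rho_n)\le C_s\|F\|_1 .
\]
\end{prop}
\begin{proof}
Choose $\ep=\ep(d,s)\in(0,1)$ with $\vartheta'=(1+\ep)^\kappa\vartheta<1$. Put
\[
t_n=(\rho_n/\ell)^2,\qquad\tau_n=(1+\ep)t_n,\qquad e_n=E(\sqrt{\tau_n}).
\]
By \eqref{eq:E}, $E(\rho_n)\le C_se_n$. For $n<N$ let $G=P_{\ep t_n}F=\G(P_{\ep t_n}u)$ and $T=\tau_{n+1}-\ep t_n$. Then $2t_n\le T\le\tau_{n+1}$. Lemma \ref{lem:strict}, the monotonicity in Lemma \ref{lem:heat}, and Lemma \ref{lem:har} give, in this order,
\begin{align*}
(1+\ep)^{-\kappa}e_n=t_n^\kappa\|P_{t_n}G\|_q
&\le\vartheta(2t_n)^\kappa\bigl\|P_{2t_n}|G|\bigr\|_q
\le\vartheta\,T^\kappa\bigl\|P_T|G|\bigr\|_q\\
&\le\vartheta e_{n+1}+C\bigl(\|P_{\ep t_n}F\|_1-\|P_{4t_{n+1}}F\|_1\bigr).
\end{align*}
In the last step we used that $t\mapsto\|P_tF\|_1$ is nonincreasing and that $2T+\ep t_n\le4t_{n+1}$. Since $t_{n+1}\ge4t_n$, no point lies in more than $C_s$ of the intervals $[\ep t_n,4t_{n+1}]$. So the differences of $L^1$ norms add up to at most $C_s\|F\|_1$. Also $e_N\le C\|F\|_1$. Hence $\sum e_n\le\vartheta'\sum e_n+C_s\|F\|_1$, and the result follows.
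\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
The lower bound on the constant follows from \eqref{eq:bump}. For the upper bound assume $\omega\le h$ and $u\in W^{\infty,1}$. We may take $\delta>0$, since the case $\delta=0$ follows by monotone convergence from the weights $\omega(\max(r,\delta))$. We may also replace $\omega$ by the larger function
\[
\min_{\delta\le\rho\le r}(\rho/r)^sh(\rho)\quad\text{for }r\ge\delta,\qquad h(\delta)\quad\text{for }r<\delta .
\]
This function is positive, is at most $h$, and satisfies the hypotheses. Moreover $r\omega(r)$ is now nondecreasing, by \eqref{eq:h} and $s\le1$. For $r\ge\delta$ we therefore have
\begin{equation}\label{eq:om}
\int_{B_r}\omega(|x|)\,dx\le Cr^d\omega(r),\qquad\|\omega(|x|)\|_{L^{q'}(\R^d\setminus B_r)}\le Cr^{d/q'}\omega(r).
\end{equation}

\textbf{Step I: decomposition.} Since $\omega$ is nonincreasing, $\mathcal N(f)=\int\omega(|x|)f^\sharp dx$ is a norm with the Fatou property. Let $r_j=2^j\delta$ and $v_j=(S_{r_j}-S_{2r_j})u$. Then $u=(u-S_\delta u)+\sum_{j\ge0}v_j$ pointwise. By \eqref{eq:hf2},
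\[
\mathcal N(u-S_\delta u)\le h(\delta)\|u-S_\delta u\|_1\le C\|F\|_1 .
\]
Let $r=r_j$. From $S_{r/2}v_j=v_j$ we get $\|v_j\|_\infty\le Cr^{-d/q}\|v_j\|_q$. Splitting the integral at $|x|=r$ and using \eqref{eq:om} gives $\mathcal N(v_j)\le Cr^{d/q'}\omega(r)\|v_j\|_q$. From $S_{4r}v_j=0$ and \eqref{eq:hf},
\[
h(r)\|v_j\|_q\le C\|(S_r-S_{2r})F\|_q\le C\|P_{r^2}F\|_q .
\]
The last inequality holds because $S_r-S_{2r}$ is $P_{r^2}$ followed by convolution with a dilate of a fixed Schwartz function. Altogether,
\begin{equation}\label{eq:dec}
\mathcal N(u)\le C\|F\|_1+C\sum_{j\ge0}\frac{\omega(r_j)}{h(r_j)}\,E(r_j).
\end{equation}

\textbf{Step II: finding regular radii.} Let $\mathcal R$ consist of $\delta$ and all regular radii larger than $\delta$. We claim that for each $r\ge\delta$ there is $\rho\in\mathcal R$ with
\begin{equation}\label{eq:claim}
\rho\le r,\qquad\frac{\omega(r)}{h(r)}\le\Bigl(\frac{\lambda\rho}{r}\Bigr)^\alpha .
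\end{equation}
Define $\rho_0\in(0,r)$ by $(\lambda\rho_0/r)^\alpha=\omega(r)/h(r)$. If $\rho_0\le\delta$, take $\rho=\delta$. Otherwise, since $s=2\alpha$,
\[
\rho_0^\alpha h(\rho_0)\ge\rho_0^\alpha\,\omega(\rho_0)\ge\rho_0^{-\alpha}r^{2\alpha}\omega(r)=(\lambda r)^\alpha h(r)\ge\max_{r\le\sigma\le\lambda r}\sigma^\alpha h(\sigma).
\]
So any point $\rho$ at which $\sigma^\alpha h(\sigma)$ attains its maximum over $[\rho_0,r]$ is regular. It satisfies \eqref{eq:claim}.

\textbf{Step III: summation.} Let $E_i$ be the supremum of $E$ over $\mathcal R\cap[r_i,r_{i+1})$, or $0$ if this set is empty. Apply Proposition \ref{prop:sum} separately to even and odd $i\ge1$, and \eqref{eq:E} to $i=0$. This gives $\sum_iE_i\le C_s\|F\|_1$. By \eqref{eq:claim} and \eqref{eq:E},
\[
\frac{\omega(r_j)}{h(r_j)}\,E(r_j)\le C_s\sum_{i\le j}2^{-\alpha(j-i)/2}E_i .
\]
Summing over $j$ in \eqref{eq:dec} proves \eqref{eq:end}.
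\end{proof}

\subsection{Sharpness of the hypothesis on the weight}
If $-rh'(r)\ge sh(r)$ for all $r$, then Theorem \ref{thm:end} applies to $\omega=h$ and gives
\begin{equation}\label{eq:full}
\int h(|x|)\,u^\sharp\,dx\le K\|\G u\|_1
\end{equation}
with $K=C_s$. This is optimal by Theorem \ref{thm:p}. In contrast with Theorem \ref{thm:hardy}, it does not hold for all kernels, even on bounded domains.

\begin{prop}\label{prop:cex}
Let $B$ be a ball.
\begin{enumerate}
\item If \eqref{eq:full} holds on $C_c^\infty(B)$ for some $K$, then
\[
\int_0^1\frac{|h'(r)|}{h(r^d)}\,dr<\infty .
\]
In particular, \eqref{eq:full} fails for $w(z)=|z|^{-d}\log^\gamma(e/|z|)\chi_{B_1}(z)$ when $\gamma\ge-1$.
\item Let $\varsigma:(0,\infty)\to(0,1]$ satisfy $\varsigma(r)\to0$ as $r\to0$. There is a radially nonincreasing kernel with compact support such that $-rh'(r)\ge\varsigma(r)h(r)$ for all $r>0$, and \eqref{eq:full} fails on $C_c^\infty(B)$ for every $K$.
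\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $B$ is centered at the origin and that $\nu=e_d$.

(1) In this part constants may depend on $w$ and $B$. We use functions whose nonlocal gradients concentrate on the hyperplane $x_d=0$. Let $\Pi$ be the image of the measure $\nu\cdot\beta(z)\,dz$ under $z\mapsto z_d$. Then $\int\min(1,\sigma/\rho)\,d\Pi(\sigma)\le h(\rho)$. The operator
\[
L_1g(\tau)=\int_0^\infty\bigl(g(\tau+\sigma)-g(\tau)\bigr)\,d\Pi(\sigma)
\]
is the generator of the driftless subordinator $(Y_t)$ with L\'evy measure $\Pi$; see \cite{Sato}. Let $\psi_\ep$ be a smooth probability density supported in $[-\ep,\ep]$. The resolvent
\[
g(\tau)=\int_0^\infty e^{-t}\,\mathbb E\,\psi_\ep(\tau+Y_t)\,dt
\]
is a probability density in $W^{\infty,1}(\R)$, and $g-L_1g=\psi_\ep$. In particular $\|L_1g\|_1\le2$.

Take $0\le\varphi\in C_c^\infty(B)$ equal to $1$ on a cube $[-l,l]^d$, and set $u(x)=\varphi(x)g(x_d)$. By symmetry in the first $d-1$ variables, $\G[g(x_d)]=(L_1g)(x_d)\,e_d$. Also, writing $y=(y',y_d)$, we have $\int_{\R^{d-1}}|\varphi(y)-\varphi(y-z)|\,dy'\le C\min(1,|z|)$ uniformly in $y_d$. So the product rule \eqref{eq:prod} gives $\|\G u\|_1\le C$, uniformly in $\ep$.

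For $\rho\ge\ep$ let $\zeta$ be the continuous function that equals $1$ on $[-\rho,\rho]$, vanishes outside $[-2\rho,2\rho]$, and is affine in between. Then
\[
1=\int\zeta\psi_\ep=\int g(\tau)\Bigl[\zeta(\tau)+\int\bigl(\zeta(\tau)-\zeta(\tau-\sigma)\bigr)d\Pi(\sigma)\Bigr]d\tau\le\bigl(1+h(\rho)\bigr)\int_{-2\rho}^{2\rho}g ,
\]
because the bracket is nonpositive where $\zeta=0$. For small $r$ choose $\rho=cr^d$ so that the slab $[-l,l]^{d-1}\times[-2\rho,2\rho]$ has measure $|B_r|$. Then $\int_{B_r}u^\sharp\ge c/h(r^d)$ as long as $\rho\ge\ep$. Insert this into
\[
\int h(|x|)\,u^\sharp\,dx=\int_0^\infty|h'(r)|\int_{B_r}u^\sharp\,dx\,dr
\]
and let $\ep\to0$. This proves the necessary condition.

For the logarithmic kernels and small $r$, $h(r)$ is comparable to $\log^{\gamma+1}(1/r)$ if $\gamma>-1$, and to $\log\log(1/r)$ if $\gamma=-1$. So $h(r^d)\le Ch(r)$, while $\int_0^1|h'|/h=\infty$.

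(2) By (1) with $\gamma=0$ and a perturbation, there are $u_n\in C_c^\infty(B_1)$ and $\ep_n\in(0,1)$ such that the kernels $w_n=(|z|^{-d}+\ep_n|z|^{-d-1/2})\chi_{B_1}$ satisfy
\[
\int h_{w_n}(|x|)\,u_n^\sharp\,dx=1,\qquad\|\G_{w_n}u_n\|_1\le1/n .
\]
The ratio $b_{w_n}/h_{w_n}$ is positive and continuous, tends to $1/2$ at $0$, and equals $1$ on $[1,\infty)$. So its infimum $s_n$ is positive. Also $h_{w_n}(r)\le C\min(r^{-1/2},r^{-1})$.

For $\delta_n\in(0,1)$ put
\[
\tilde w_n=\delta_n^{-d-3/4}w_n(\cdot/\delta_n),\qquad\tilde u_n=\delta_n^{3/4-d}u_n(\cdot/\delta_n).
\]
The pair $(\tilde w_n,\tilde u_n)$ satisfies the same two relations as $(w_n,u_n)$, and $h_{\tilde w_n}(1)\le C\delta_n^{1/4}$. By \eqref{eq:up} with $r=\delta_n$,
\[
\|\G_{\tilde w_k}\tilde u_n\|_1\le C_n\Bigl(\frac{\delta_n}{\delta_k}\Bigr)^{3/4}h_{w_k}\Bigl(\frac{\delta_n}{\delta_k}\Bigr)\le C_n\min\Bigl(\frac{\delta_n}{\delta_k},\frac{\delta_k}{\delta_n}\Bigr)^{1/4}.
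\]
Choose $\delta_n\le2^{-n}$ inductively, so small that the right side is at most $2^{-n-k}$ whenever $k\ne n$, and that $\varsigma\le s_n$ on $(0,\delta_n]$. Then $w=\sum_n\tilde w_n$ is a radially nonincreasing kernel with compact support. Each summand satisfies $b\ge\varsigma h$, so $w$ does too. Finally, $\tilde u_n\in C_c^\infty(B)$ for large $n$, and
\[
\int h_w(|x|)\,\tilde u_n^\sharp\,dx\ge1,\qquad\|\G_w\tilde u_n\|_1\le\frac1n+2^{-n}. \qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Embeddings into Lebesgue and Lorentz spaces}
We can now determine exactly which kernels admit a given Sobolev exponent.

\begin{coro}\label{cor:pq}
Let $1\le p<q<\infty$, $s=d/p-d/q$ and $K=\sup_{r>0}r^{-s}/h(r)$. The best constants in
\[
\|u\|_q\le K_1\|\fG u\|_p\qquad\text{and}\qquad\|u\|_{L^{q,p}}\le K_2\|\fG u\|_p,\qquad u\in\cS^p,
\]
both lie between $c_{p,q}K$ and $C_{p,q}K$. In particular, each inequality holds if and only if $K<\infty$.
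\end{coro}
\begin{proof}
Recall that $\|u\|_{L^{q,p}}=\|t^{-s/d}u^*\|_{L^p(0,\infty)}\ge c_{p,q}\|u\|_q$. The lower bounds follow from \eqref{eq:bump}. Suppose $K<\infty$. Then $s\le1$ by \eqref{eq:h}. For $p=1$, apply Theorem \ref{thm:end} with $\omega(r)=r^{-s}$. For $p>1$, \eqref{eq:re} gives
\[
t^{-s/d}u^*(t)\le CK\int_1^\infty\sigma^{s/d-1}(\fG u)^{**}(\sigma t)\,d\sigma .
\]
Since $s/d<1/p$, we conclude as in the proof of Theorem \ref{thm:p}.
\end{proof}

\subsection{Fractional and peridynamic kernels}
Suppose that $|z|^{d+s}w(z)$ is radially nonincreasing for some $s\in(0,1)$. This covers the fractional, truncated fractional and tempered kernels. Then
\[
r^sh(r)=\int\min(1,|z|)\,r^{d+s}w(rz)\,dz
\]
is nonincreasing. So the optimal inequality \eqref{eq:sob} holds for all $1\le p<d$, with a constant depending only on $d$, $p$ and $s$.

Next, let $w$ be any kernel that vanishes outside $B_\delta$ and satisfies $\int|z|w\,dz=2d$. Then $h(r)\ge2d/\max(r,\delta)$. Theorem \ref{thm:p}, and Theorem \ref{thm:end} with $s=1$, give
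\[
\Bigl\|\frac{u^\sharp}{\delta+|x|}\Bigr\|_p\le C_p\|\fG u\|_p,\qquad1\le p<d .
\]
The constant depends neither on the horizon $\delta$ nor on the shape of the kernel. As $\delta\to0$, $\G u\to\nabla u$ in $L^p$ for test functions, by \eqref{eq:mom}. We recover the classical Sobolev inequality in Lorentz spaces, including Alvino's endpoint case \cite{Alvino}.

\subsection{Poincar\'e inequality and nonlocal diffusion}
For $d\ge2$ the theorem of \cite{HT} follows with an explicit constant. Let $0<|\Om|<\infty$, $1\le p\le\infty$ and $|B_r|=2|\Om|$. For $u\in\cS^p(\Om)$, H\"older's inequality gives $\|\chi_\Om A_ru\|_p\le\frac12\|u\|_p$. So \eqref{eq:hf2} yields
\[
\|u\|_p\le\frac{C}{h(|\Om|^{1/d})}\,\|\fG u\|_p .
\]

Theorem \ref{thm:p} gives more when $d\ge3$. We have $|\int fv|\le C\|f^\sharp/h(|x|)\|_2\|\fG v\|_2$ for $v\in\cS^2$. The space $\cS^2(\Om)$ is closed in $\cS^2$, which is a Hilbert space by \cite{HT}. So, by the Lax--Milgram theorem, the problem
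\[
\int\fG u\cdot\fG v\,dx=\int fv\,dx\qquad\text{for all }v\in\cS^2(\Om)
\]
has a unique solution $u\in\cS^2(\Om)$ whenever $f^\sharp/h(|x|)\in L^2$. It satisfies $\|\fG u\|_2\le C\|f^\sharp/h(|x|)\|_2$, with $C$ independent of the kernel and of $\Om$.

\section{Conclusion}\label{sec:con}
In dimensions $d\ge2$, the Hardy and Sobolev inequalities for the half-ball gradient are governed by the single function $h$. The optimal Hardy inequality holds for every kernel and every $1\le p<d$. The $L^p$--$L^q$ Sobolev inequalities are characterized for every kernel and all $1\le p<q<\infty$. The optimal rearrangement-invariant norm is identified for every kernel when $1<p<d$, and for kernels with $\inf b/h>0$ when $p=1$.

We do not have a criterion that decides \eqref{eq:full} for each individual kernel with $\inf b/h=0$. Proposition \ref{prop:cex} gives a necessary condition, and shows that no lower bound on $b/h$ that vanishes at the origin is sufficient. The case $d=1$, where the range $1\le p<d$ is empty, and the Neumann problem raised in \cite{HT} are not treated here.

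\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $\theta$ and $\theta'$ be independent and uniformly distributed on the unit sphere, and let $c_1=\mathbb E(\theta\cdot\nu)_+\le1$. Since $w$ is radial, $\mu$ is an average over $s>\rho$ of the probability measures
\[
\mu_s(A)=c_1^{-1}\,\mathbb E\bigl[(\theta\cdot\nu)_+\chi_A(s\theta)\bigr].
\]
It suffices to show that $\mu_s*\mu_t\ge c_0\,\gamma*\sigma_{s,t}$ for $s\ge t>\rho$, with probability measures $\sigma_{s,t}$ that depend measurably on $(s,t)$.

The vector $Z=s\theta+t\theta'$ has a radial law, and $|Z|^2=s^2+t^2+2st\tau$ with $\tau=\theta\cdot\theta'$. Since $d\ge2$, $\tau$ has a density proportional to $(1-\tau^2)^{(d-3)/2}$. Let $J\subset[s,2s]$ be the interval of values of $|Z|$ for $\tau\in(7/8,15/16)$. On this range $d|Z|/d\tau=st/|Z|\in[t/2,t]$. So $|J|\ge t/32$, and the density of $Z$ is at least $c\,t^{-1}s^{1-d}$ on $\{|x|\in J\}$.

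Let $J'$ be the middle half of $J$, and put
\[
D=\{|x|\in J,\ \angle(x,\nu)<\pi/6\},\qquad D'=\{|x|\in J',\ \angle(x,\nu)<\pi/12\}.
\]
If $Z\in D$, the angle between $\theta$ and $\theta'$ is less than $\pi/6$. As $Z$ is a positive combination of them, both make an angle less than $\pi/3$ with $\nu$. Hence $(\theta\cdot\nu)_+(\theta'\cdot\nu)_+\ge1/4$, and
\[
\mu_s*\mu_t\ge c\,t^{-1}s^{1-d}\chi_D\,dx .
\]
We have $|D'|\ge c\,ts^{d-1}$ and $D'+B_{t/128}\subset D$. If $c_0\sqrt d<1/128$, then $\chi_D\ge\gamma*\chi_{D'}$. So the claim holds for small $c_0=c_0(d)$, with $\sigma_{s,t}$ the uniform probability measure on $D'$.
\end{proof}

\end{document}
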